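\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Unbalanced restricted tangent bundles of rational curves on Fano hypersurfaces}
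\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Brill--Noether existence theorem for restricted tangent bundles of rational curves of all degrees. Let $X\subset\P^n$ be a very general hypersurface of degree $3\le d\le n$, with $n$ large. If $d^2\ge 2(n+1)$, then every splitting type whose expected dimension exceeds a constant occurs on $X$, and its stratum has a generically smooth component of the expected dimension. The inequality is sharp: for $d^2<2(n+1)$, bitangent lines give an obstruction. For all $n\ge4$ and $3\le d\le n$, we also realize every splitting type of large degree whose spread is at most a small multiple of the degree.
\end{abstract}

\maketitle

\section{Introduction}

The space of rational curves on a variety is stratified by the splitting type of the restricted tangent bundle. The open stratum describes how a general curve moves, and the other strata consist of curves that move less freely. In this paper, we ask which strata occur on a Fano hypersurface. We work over $\mathbb C$.

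Let $X\subset\P^n$ be a smooth hypersurface of degree $d\le n$. Write $m=n-1$ for its dimension and $\iota=n+1-d$ for its index. A \emph{splitting type} of degree $e\geq 1$ is a sequence of integers $a=(a_1\ge\dots\ge a_m)$ with sum $\iota e$. A map $f:\P^1\to X$ has type $a$ if $f^*T_X\cong\bigoplus\cO(a_i)$. The expected dimension of the stratum of unparametrized curves of type $a$ is
\[ \rho(a)=\iota e+m-3-\sum_{i<j}\max(a_i-a_j-1,0). \]
We call $f$ \emph{versal} if $H^1(f^*T_X)=0$ and the Kodaira--Spencer map $H^0(f^*T_X)\to H^1(\End f^*T_X)$ is surjective. At a versal curve, the stratum is smooth of dimension $\rho(a)$, and all more balanced types occur nearby. In particular $\rho(a)\ge0$. The existence problem is to decide whether this inequality is also sufficient.

For projective space, Ramella \cite{Ra} proved that the strata are irreducible of the expected dimension. Mandal \cite{Ma} determined the types that occur on Grassmannians. For blowups of projective space and toric varieties, see \cite{CL,So}. The survey \cite{CLV} describes this work and poses the corresponding problem for normal bundles on Fano manifolds. On hypersurfaces, the normal bundle strata have been studied for lines by H.~Larson \cite{La} and for rational normal curves by Mioranci \cite{Mi1}.

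In large degree, the results on hypersurfaces known to us concern the open stratum. Ran \cite{Ran} constructed balanced curves in many degrees. Mioranci \cite{Mi2} then found all $(e,d,n)$ for which a general hypersurface contains a curve with balanced restricted tangent bundle. On arbitrary varieties, Lehmann and Riedl \cite{LR} describe the generic splitting type up to a bounded error.

Our main theorem treats all splitting types, in all degrees.

\begin{theorem}[see Theorem \ref{existence} and Corollary \ref{failure}]\label{main}
There is an integer $n_0$ such that the following holds for $n\ge n_0$ and $3\le d\le n$.
\begin{enumerate}
\item Suppose $d^2\ge2(n+1)$. There is a constant $C=C(n)$ such that a very general degree $d$ hypersurface in $\P^n$ contains a smooth versal rational curve of every splitting type $a$ with $\rho(a)\ge C$.
\item Suppose $d^2<2(n+1)$. There are splitting types $a$ with $\rho(a)$ arbitrarily large such that no smooth degree $d$ hypersurface in $\P^n$ contains a versal curve of type $a$.
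\end{enumerate}
\end{theorem}

The constant $C$ does not depend on $e$. Thus (1) reaches strata of bounded dimension inside moduli spaces of arbitrarily large dimension. For instance, the deformations of a free map of type $a$ can send exactly $a_m+1$ given points of $\P^1$ to general points of $X$. Taking $a_m=r$ and $a_1,\dots,a_{m-1}$ balanced gives the following.

\begin{corollary}
Let $X$ be as in Theorem \ref{main}(1), and let $r\ge \max(C,1)$. For every $e\ge m(r+1)/\iota$, there is a smooth rational curve of degree $e$ on $X$ that interpolates exactly $r+1$ points in this sense. Its stratum is smooth at the curve, of dimension $mr+2m-4$.
\end{corollary}

Near the balanced type there is no obstruction, whatever the degree of $X$.

\begin{theorem}[see Section \ref{lowdegree}]\label{near}
Let $X\subset\P^n$ be a general hypersurface of degree $3\le d\le n$, with $n\ge4$. There are $\epsilon>0$ and $e_0$ such that $X$ contains a smooth versal rational curve of every splitting type of degree $e\ge e_0$ with $a_1-a_m\le\epsilon e$.
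\end{theorem}

We do not compute $n_0$, $C$ or $\epsilon$. We also make no claim about components of the strata that contain no versal curve.

We approach the problem on the flag bundle of $T_X$, where a splitting type becomes a curve class. Up to a bounded error, $\rho(a)$ is its anticanonical degree. The types of nonnegative anticanonical degree form a simplicial cone, and all its edges except the balanced one have anticanonical degree zero. No free curve has such a class. On each of these edges we instead construct a one-nodal rational curve, lying over a special hypersurface, whose normal bundle becomes trivial on the normalization. Arbitrarily long chains of copies of this normalization can be smoothed after adding just two fixed curves. This is what makes $C$ independent of $e$.

Chains covering a nodal rational curve appear in \cite{BKL}, and are used to deform curves on K3 surfaces in \cite{LL}. The practice of fixing the curve first and then choosing the hypersurface along it comes from \cite{CR,La,Mi2}. Here we must control the hypersurface to second order.

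\subsection*{Organization of the paper}
Section 2 collects the tools. Section 3 reduces Theorem \ref{main}(1) to the existence of the nodal curves. Section 4 sets up their construction, which is carried out in Sections 5 and 6. Section 7 proves Theorem \ref{main}(2) and Theorem \ref{near}.

\section{Preliminaries}

For a bundle $\cE$ on $\P^1$, we write $\cE\ge j$ (or $\cE\le j$) if all its summands have degree at least (or at most) $j$. A nonconstant map $g:\P^1\to Y$ to a smooth variety is \emph{free} if $g^*T_Y\ge0$, and \emph{very free} if $g^*T_Y\ge1$. We put $x^+=\max(x,0)$. The symbols $\Hom$ and $\End$ denote sheaves.

\subsection{The flag bundle}
Let $\Fl(X)\to X$ be the bundle of full flags $T_1\subset\dots\subset T_m=T_X$. The \emph{class} of a curve in $\Fl(X)$ is the vector of degrees of the line bundles $T_i/T_{i-1}$ on it. It lies in the lattice
\[ \Lambda=\{a\in\mathbb Z^m:\ \iota \text{ divides } \textstyle\sum a_i\}. \]
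The anticanonical degree of the class $a$ is
\[ \rho_0(a)=\sum_i a_i-\sum_{i<j}(a_i-a_j). \]
For a splitting type, $|\rho(a)-\rho_0(a)|\le m^2$.

\begin{lemma}\label{flag}
Let $g:\P^1\to\Fl(X)$ have class a splitting type $a$, and let $f$ be its projection to $X$. Then $f$ has type $a$, and $f$ is versal if and only if $H^1(g^*T_{\Fl(X)})=0$. If $g$ is very free and $m\ge3$, a general deformation of $g$ projects to an embedding.
\end{lemma}
\begin{proof}
We have $H^1(\cO(a_i-a_j))=0$ for $i\le j$. So the flag in $f^*T_X$ splits, and the bundle $\mathfrak b$ of endomorphisms preserving it has no $H^1$. Consider the Atiyah sequence $0\to\End T_X\to \mathrm{At}\to T_X\to0$. The connecting map of its pullback is the Kodaira--Spencer map, so $f$ is versal exactly when $H^1(f^*\mathrm{At})=0$. Since $g^*T_{\Fl(X)}=f^*\mathrm{At}/\mathfrak b$, the equivalence follows.

If $g$ is very free, evaluation on each length two subscheme of $\P^1$ is a smooth map on the space of deformations of $g$. The conditions $f(p)=f(q)$ and $df(p)=0$ therefore have codimension $m>2$.
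\end{proof}

\subsection{Smoothing trees of rational curves}\label{trees}
Let $Y$ be smooth and projective of dimension at least $3$. We use three standard facts.

(T1) Two free curves can be moved so that they meet. Their union then smooths to a free curve, which is very free if one of the two is \cite[II.7]{Ko}.

(T2) Let $\Gamma\to Y$ be an unramified map from a nodal curve. On the normalization of a component, its normal bundle is that of the component, modified positively at each node towards the tangent direction of the other branch. If $\Gamma$ is a tree of rational curves and all these restrictions are $\ge0$, then $\Gamma$ smooths to a free curve. See \cite[Section 2]{GHS}.

(T3) If a very free curve $g$ passes through $y$, then every tangent direction at $y$ is that of an immersed very free curve whose class is a multiple of that of $g$. To see this, assume $g(0)=y$ and deform $t\mapsto g(t^4)$ keeping $y$ fixed. The derivative at $0$ fills a neighborhood of $0\in T_yY$, and a general deformation with a given nonzero derivative is immersed. If $Y$ is rationally connected, every point lies on a very free curve \cite[IV.3.9]{Ko}.

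\subsection{The nodal curve}
Throughout, $E$ is the curve obtained from $\P^1$ by gluing $0$ to $\infty$, and $\nu:\P^1\to E$ is its normalization. It has arithmetic genus one, so $\chi(\cE)=\deg\cE$ for a bundle $\cE$ on $E$. We write $\wt\cE=\nu^*\cE$. The sections of $\cE$ vanishing at the node form the sheaf $\nu_*\wt\cE(-0-\infty)$. Hence $H^1(\cE)=0$ if $\wt\cE\ge1$, and $\cE$ is globally generated if $\wt\cE\ge2$.

\begin{lemma}\label{digits}
Let $b\ge2$, $r\geq1$ and $3\le e\le b^r$. There is a degree $e$ embedding of $E$, given by at most $4rb$ sections, whose ideal sheaf is $(2r+1)$-regular.
\end{lemma}
\begin{proof}
Let $L$ be the line bundle whose sections are the polynomials of degree at most $e$ in which $1$ and $t^e$ have the same coefficient. Let $S$ be the set of integers in $[1,e-1]$ of the form $j$, $j+1$, $e-j$ or $e-j-1$, where $j=ib^p<e$, $1\le i<b$ and $0\le p<r$. Put
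\[ I=\langle t^j: j\in S\rangle,\qquad V=I+\langle1+t^e\rangle,\qquad V'=I+\langle1,t^e\rangle. \]
The set $S$ contains $1$, $e-1$, and a neighbor of each of its elements. So for $j\in S$, either $t^j=t^{j-1}t$ or $t^jt^e=t^{j+1}t^{e-1}$ lies in $I^2$. Thus $IV'=IV$, and $IV'^{\,q}=IV^q$ for all $q$.

Write $0<x\le re$ as $pe+x'$ with $0\le x'<e$. Expanding $x'$ in base $b$, or using $t^e=t\cdot t^{e-1}$ if $x'=0$, shows that $t^x\in IV'^{\,2r-1}$. The same holds for $re\le x<2re$ by symmetry. Therefore $\Sym^{2r}V\to H^0(L^{2r})$ is surjective. Since $L^{2r}$ is very ample and $H^1(L^{2r-1})=0$, the lemma follows.
\end{proof}

\begin{lemma}[compare \cite{Si}]\label{product}
Let $\cI$ and $\cI'$ be ideal sheaves on $\P^n$ which are $r$-regular and $r'$-regular. If $\cI'$ defines a scheme of dimension at most one, then $\cI\cI'$ is $(r+r')$-regular.
\end{lemma}
\begin{proof}
Resolve $\cI$ by sums of copies of $\cO(-r),\cO(-r-1),\dots$ \cite[1.8.8]{Laz}, and tensor with $\cI'$. The higher homology sheaves, and the kernel of $\cI\otimes\cI'\to\cI\cI'$, are supported in dimension at most one. They have no $H^i$ for $i\ge2$, so chasing through the complex gives the required vanishing.
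\end{proof}

\subsection{A dimension count}
Let $\Phi_t:W\to W'$ be linear maps depending affine-linearly on a point $t$ of an affine space $T$. The \emph{rank} of $w\in W$ is the dimension of the affine subspace $\{\Phi_t(w):t\in T\}$ of $W'$. The \emph{defect} of $w$ is its codimension.

\begin{lemma}\label{count}
Let $Z\subset W\setminus\{0\}$ be a constructible cone whose elements have rank at least $\dim Z$. Then $\ker\Phi_t$ misses $Z$ for general $t$. If $\dim W=\dim W'$, the hypothesis says that the defect on $Z$ is at most the codimension of $Z$.
\end{lemma}
\begin{proof}
The set of $(t,[w])\in T\times\P Z$ with $\Phi_t(w)=0$ has dimension less than $\dim T$.
\end{proof}

\section{The chain method}

Let $\varepsilon_1,\dots,\varepsilon_m$ be the standard basis of $\mathbb Z^m$, and put $\mathbf 1=(1,\dots,1)$. We call $v\in\Lambda$ a \emph{free direction} for $X$ if there is $b\in\Lambda$ such that, for every integer $s\ge0$, the class $b+sv$ is that of a free curve in $\Fl(X)$. By (T1), the class of a free curve is a free direction. The lines in the fibers of $\Fl(X)\to X$ are free of classes $\varepsilon_{i+1}-\varepsilon_i$. So $\varepsilon_j-\varepsilon_i$ is a free direction for $i<j$.

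\begin{lemma}\label{cone}
Let $X$ be a general Fano hypersurface with $m\ge3$ and $d\geq3$. Let $\mathcal C\subset\mathbb R^m$ be a cone generated by finitely many free directions. There is $b\in\Lambda$ such that every splitting type in $b+\mathcal C$ is the type of a smooth versal curve on $X$.
\end{lemma}
\begin{proof}
Let $\Sigma\subset\Lambda$ be the semigroup of classes of free curves. By \cite{CR}, $X$ contains conics and twisted cubics with balanced normal bundle, and these are free. A free curve $f$ lifts to a free curve in $\Fl(X)$: use a constant flag in a subbundle $\cO(-j)^{m-1}\subset f^*T_X$ with $j\gg0$. These lifts and the lines in the fibers show that $\Sigma$ generates the group $\Lambda$.

Let $v_i$ be the generators of $\mathcal C$, with $b_i+\mathbb Nv_i\subset\Sigma$. We have $\Lambda\cap\mathcal C=P+\sum\mathbb Nv_i$ for a finite set $P$. Each element of $P$ is a difference of elements of $\Sigma$, so $b_0+P\subset\Sigma$ for some $b_0$. Let $b$ be the sum of $b_0$, the $b_i$, and the class of a very free curve. By (T1), every element of $\Lambda\cap(b+\mathcal C)$ is the class of a very free curve. Now apply Lemma \ref{flag}.
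\end{proof}

We call an embedded copy of $E$ in a smooth variety $Y$ \emph{periodic} if $\nu^*N_{E/Y}$ is trivial.

\begin{lemma}\label{chain}
Let $X_0$ be a smooth Fano hypersurface, and let $E\subset\Fl(X_0)$ be a periodic curve of class $v$. Then $v$ is a free direction for a very general hypersurface of the same degree.
\end{lemma}
\begin{proof}
Take $s\ge1$ copies $R_1,\dots,R_s$ of $\P^1$, each mapping to $E$ by $\nu$, and glue $\infty\in R_i$ to $0\in R_{i+1}$. The variety $\Fl(X_0)$ is rationally connected. By (T3), there are immersed very free curves $D$ and $D'$ through the node of $E$, with tangent directions $\nu'(\infty)$ and $\nu'(0)$. Attach $D$ at $0\in R_1$ and $D'$ at $\infty\in R_s$.

The resulting tree is unramified over $\Fl(X_0)$. By (T2), its normal bundle restricts to the trivial bundle $\nu^*N_{E/\Fl(X_0)}$ on every $R_i$, and is ample on $D$ and $D'$. So it smooths to a free curve of class $[D]+[D']+sv$. Free curves deform with $X_0$, and there are countably many $s$.
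\end{proof}

For $1\le k\le m-1$, define integers
\begin{equation}\label{numbers}
\begin{gathered}
u=d-2=m-\iota,\qquad c=k(m-k),\qquad e=cm,\qquad \mu=c\iota,\qquad \ell=cu=e-\mu,\\
\alpha=\mu+\frac{\mu}{k},\qquad \beta=\mu-\frac{\mu}{m-k}.
\end{gathered}
\end{equation}
Let $v_k=(\alpha,\dots,\alpha,\beta,\dots,\beta)$, with $\alpha$ repeated $k$ times. This is a splitting type of degree $e$. Since $k(m-k)(\alpha-\beta)=m\mu=\iota e$, we have $\rho_0(v_k)=0$.

\begin{proposition}\label{periodic}
There is an absolute constant $d_0$ with the following property. If $d_0\le d\le n$ and $d^2\ge2(n+1)$, then for each $k$ there is a smooth degree $d$ hypersurface $X_0\subset\P^n$ with a periodic curve of class $v_k$ in $\Fl(X_0)$.
\end{proposition}

The proof occupies Sections 4--6. Granting it, we obtain Theorem \ref{main}(1), since $d^2\geq 2(n+1)$ forces $d\geq d_0$ when $n$ is large.

\begin{theorem}\label{existence}
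Let $d_0\le d\le n$ and $d^2\ge2(n+1)$. There is a constant $C$ such that a very general degree $d$ hypersurface in $\P^n$ contains a smooth versal curve of every type $a$ with $\rho(a)\ge C$.
\end{theorem}
\begin{proof}
Let $\mathcal C$ be generated by the $v_k$ and the $\varepsilon_j-\varepsilon_i$ with $i<j$. These are free directions by Lemma \ref{chain}. Let $b$ be given by Lemma \ref{cone}. Adding multiples of the $\varepsilon_j-\varepsilon_1$ to $v_1$ shows that $\mathbf 1\in\mathcal C$.

Every nonincreasing vector $x$ can be written as $\sum t_kv_k+t_0\mathbf 1$ with $t_1,\dots,t_{m-1}\ge0$, and then $\rho_0(x)=mt_0$. So $x\in\mathcal C$ if $\rho_0(x)\ge0$. Put $\varphi=\sum_{i<j}(\varepsilon_j-\varepsilon_i)$, a strictly increasing vector. Choose $t\geq0$ so that $b+t\varphi$ is increasing. If $a$ is a splitting type with $\rho_0(a)\ge\rho_0(b+t\varphi)$, then $a-b-t\varphi\in\mathcal C$. Hence $a\in b+\mathcal C$.
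\end{proof}

\section{Hypersurfaces containing a nodal curve}

In Sections 4--6 we fix $k$ and use the notation \eqref{numbers}. We assume that $d$, and hence $m$, exceeds an absolute constant. Twists on $E$ are by $\cO_{\P^n}(1)$, and twists on $\P^1$ are by $\cO_{\P^1}(1)$.

\subsection{The normal bundle in the Grassmann bundle}\label{setup}
Let $E\subset\P^n$ have degree $e$ and normal bundle $N$. The Euler sequence gives $\nu^*T_{\P^n}\ge e$ and $\wt N\ge e$. Let $A\subset T_{\P^n}|_E$ be a subbundle with $\wt A\cong\cO(\alpha)^k$, and let $Q$ be the quotient. Then $A$ lifts $E$ to $\G=\Gr(k,T_{\P^n})$, the variety of pointed $k$-planes. The normal bundle $\cN$ of the lift is an extension
\[ 0\longrightarrow\Hom(A,Q)\longrightarrow\cN\longrightarrow N\longrightarrow0. \]
For a section $w$ of $\cN$, we always denote its image in $N$ by $y$.

Taking the $1$-jet of a degree $d$ form $F$ along a pointed plane gives a section of a rank $k+1$ bundle on $\G$. The restriction $J$ of this bundle to $E$ is an extension
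\[ 0\longrightarrow A^*(d)\longrightarrow J\longrightarrow\cO_E(d)\longrightarrow0. \]
Let $\cL$ be the space of forms $F$ that vanish on $E$ and whose differential $\xi_F:N\to\cO_E(d)$ kills $A$. For $F\in\cL$ the section vanishes on $E$. Its derivative is a map $DF:\cN\to J$, linear in $F$. The following properties are immediate in local coordinates.
\begin{itemize}
\item $DF$ induces $\xi_F$ on the quotients, and $\phi\mapsto\xi_F\circ\phi$ on the subbundles.
\item If $F\in H^0(\cI_E^2(d))$ has Hessian $h_F\in H^0(\Sym^2N^*(d))$, then $DF(w)=h_F(y,-)|_A$.
\end{itemize}
If $X=V(F)$ is smooth, the zero locus of the section is $G_X=\Gr(k,T_X)$, and $N_{E/G_X}=\ker DF$. This bundle is an extension of $N_{E/X}$ by $\Hom(A,B)$, where $B=T_X|_E/A$. It has degree zero.

To prove Proposition \ref{periodic}, it suffices to find $E$, $A$ and $F\in\cL$ such that
\begin{equation}\label{goal}
X \text{ is smooth},\qquad \wt B\cong\cO(\beta)^{m-k},\qquad \nu^*N_{E/G_X}\text{ is trivial}.
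\end{equation}
Indeed, $A$ and $B$ are then given by gluing matrices at the node. Flags invariant under these matrices lift $E$ to a curve of class $v_k$ in $\Fl(X)$. The relative tangent bundle of $\Fl(X)\to G_X$ is trivial on its normalization, so this curve is periodic.

\subsection{Prescribing the first derivative}
Write $T=T_{\P^1}$. We call a subbundle of $T_{\P^n}|_E$ \emph{transverse} if it meets every Zariski tangent space of $E$ trivially.

\begin{lemma}\label{lift}
Let $A_1\subset T_{\P^n}|_E$ be transverse (possibly zero), with quotient $Q_1$. Let $B_1$ be a bundle of rank $\rk Q_1-1$ and determinant $(\det Q_1)(-d)$. Let $\tau:B_1^*\to\Omega_E$ be a surjection, so that $T$ is a subbundle of $\wt B_1$. Assume $\wt B_1/T\le e-4$.

Then there is $\xi:N/A_1\to\cO_E(d)$ such that $Q_1\to\cO_E(d)$ is surjective with kernel $B_1$, and the induced map $B_1^*\to\Omega_E$ is $\tau$. Moreover, $\nu^*\ker\xi$ contains $\wt B_1/T$ with colength two.
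\end{lemma}
\begin{proof}
Since $\Omega_E$ has projective dimension one and $\chi(\Omega_E)=0$, the kernel of $\tau$ is the dual of a bundle $K$ with $\deg K=\deg B_1$. So $\wt K$ contains $\wt B_1/T$ with colength two, and $\wt K\le e-2$. Hence $Q_1\otimes K^*$ is globally generated and has no $H^1$.

The surjection $Q_1^*\to\Omega_E$ therefore lifts to a map $Q_1^*\to B_1^*$. At any given point, the lift can be made equal to any linear map compatible with the two surjections onto the fiber of $\Omega_E$. Among such linear maps, the non-surjective ones have codimension two. So a general lift is surjective. Its kernel is $\cO_E(-d)$, and lies in $\ker(Q_1^*\to\Omega_E)=(N/A_1)^*$. This defines $\xi$, and $\ker\xi=K$.
\end{proof}

\begin{corollary}\label{xi}
Suppose $k\le m-2$ and $A$ is transverse. There is $\xi:N/A\to\cO_E(d)$ such that $Q\to\cO_E(d)$ is surjective, its kernel $B$ satisfies $\wt B\cong\cO(\beta)^{m-k}$, and $\mu-2\le\nu^*\ker\xi\le\mu+2$.
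\end{corollary}
\begin{proof}
Take $B=M^{\oplus(m-k)}$, where $M$ is an $(m-k)$-th root of $(\det Q)(-d)$. It has degree $\beta\ge\mu/2\ge3$. The sheaf $\Omega_E$ modulo torsion is $\nu_*\Omega_{\P^1}$. So a general $\tau$ is surjective and induces a general map $T\to\cO(\beta)^{m-k}$. The cokernel of such a map is balanced \cite{Ra}, of slope $\mu-2/(m-k-1)$. Apply Lemma \ref{lift}.
\end{proof}

\section{Large $k$}

In this section we prove \eqref{goal} when $\iota<ku$, that is, when $\alpha<e$. We fix the first derivative of $F$ along $E$ and vary the second.

By Lemma \ref{digits} with $r=4$ and $b=\lceil m^{3/4}\rceil$, there is a $9$-regular curve $E\subset\P^n$ of degree $e\le m^3$. Then $\wt N\le9e$. By Lemma \ref{product}, the maps
\begin{equation}\label{onto}
H^0(\cI_E(d))\to H^0(N^*(d)),\qquad H^0(\cI_E^2(d))\to H^0(\Sym^2N^*(d))
\end{equation}
are surjective.

Put $\bar\alpha=\alpha$ if $k\le m-2$, and $\bar\alpha=\lceil(m\mu-2)/(m-2)\rceil$ if $k=m-1$. Put $g=e-\bar\alpha$. Since $\mu\ge c\ge m-1$, in both cases $(k+1)\bar\alpha\le(k+5)\mu$. If $k\le m-10$, then $g=(m-k)(ku-\iota)\ge10$. If $k>m-10$, then $\bar\alpha\le\mu+5c$, so $g\ge c(u-5)$ and $(k+1)(g-6)\ge10\mu$. In either case,
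\begin{equation}\label{ineq}
6\le g\le\ell,\qquad (k+1)(\bar\alpha+6-g)\le(m-5)\mu\le(m-3)(\mu-2).
\end{equation}

We choose $A$ and $\xi$ below. We then let $F$ range over the forms with $\xi_F=\xi$. By \eqref{onto} they form a nonempty affine space under $H^0(\cI_E^2(d))$, and by Bertini's theorem a general one is smooth.

\subsection{The case $k\le m-2$}
Let $A$ be a sum of $k$ line bundles of degree $\alpha$. The bundle $\Hom(A,T_{\P^n}|_E)$ is globally generated, so a general section embeds $A$ as a transverse subbundle. Choose $\xi$ by Corollary \ref{xi}. Put $A_0=\wt A$ and $Y=\nu^*N_{E/X}$, and let $\cE\subset\wt\cN$ be the preimage of $Y$. The kernel of $DF$ on $\cE$ is $\nu^*N_{E/G_X}$.

\subsection{The case $k=m-1$}
Here $\beta=0$, so $A$ must contain the tangent directions of $E$. Take $A=M^{\oplus(m-1)}$ with $M^{m-1}\cong\cO_E(\iota)$. Apply Lemma \ref{lift} with $A_1=0$, $B_1=A\oplus\cO_E$ and $\tau=(\tau_A,\tau_0)$, where $\tau_A$ is general and $\tau_0$ is a nonzero torsion section of $\Omega_E$. The hypothesis holds because $T\subset\wt A$ and $\wt A/T$ is balanced, so that $\wt A/T\le\bar\alpha$. We get $T_X|_E=A\oplus\cO_E$ and $B=\cO_E$. Put $A_0=Y=\wt A/T$.

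The variety $G_X$ carries its contact distribution $\cD=\ker\theta$, and $\theta|_E=\tau_0$. So $\nu$ is tangent to $\cD$. In coordinates $s,t$ on the two branches, $\tau_0$ is a nonzero multiple of $s\,dt$. Hence $d\theta(\nu'(0),\nu'(\infty))\ne0$. Consider the filtration
\[ T\subset T^\perp\subset\nu^*\cD\subset\nu^*T_{G_X}, \]
whose last two quotients are $\cO(-2)$ and $\cO$. The two modifications in (T2) are towards directions in $\cD$ that are not in $T^\perp$. So $\nu^*N_{E/G_X}$ has a filtration with quotients $T^\perp/T$, $\cO$ and $\cO$. It is enough to make $T^\perp/T$ trivial.

On $\G$, let $\cD'$ be the distribution of vectors that project into the tautological subbundle. Its bracket takes values in the tautological quotient, and pairs a vertical vector $\phi\in\Hom(A,Q)$ with a lift of $x\in A$ to $\pm\phi(x)$. Let $\cE\subset\wt\cN$ be the orthogonal of $T$ in $\nu^*\cD'$, modulo $T$. It does not depend on $F$, and the kernel of $DF$ on $\cE$ is $T^\perp/T$.

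\subsection{Varying the Hessian}
In both cases we have an exact sequence, independent of $F$,
\[ 0\longrightarrow\Hom(A_0,\wt Q)\longrightarrow\cE\longrightarrow Y\longrightarrow0. \]
Here $\mu-2\le Y\le\bar\alpha$, $\rk Y\ge m-2$ and $\Hom(A_0,\wt Q)\ge g$. The map $DF$ sends $\cE$ onto $A_0^*(de)$. Its kernel $\cE_F$ is an extension of $Y$ by the negative bundle $\Hom(A_0,\wt B)$, and has degree zero. We must show that $H^0(\cE_F(-1))=0$ for general $F$.

Let $V$ be the image of $H^0(\Hom(A_0,\wt Q)(-1))$ in $H^0(A_0^*(de-1))$, which depends only on $\xi$. Then $H^0(\cE_F(-1))$ and $H^1(\cE_F(-1))$ are the kernel and cokernel of the induced map
\[ \Phi_F:H^0(Y(-1))\longrightarrow H^0(A_0^*(de-1))/V. \]
In particular, its source and target have the same dimension. By \eqref{onto}, we may add to $\Phi_F$ the map $y\mapsto h(y,-)|_{A_0}$, for any section $h$ of $\Sym^2\wt N^*(de)$ vanishing on $Z=0+\infty$.

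\begin{lemma}\label{defect}
If $y\in H^0(Y(-1))$ is nonzero and its zero divisor $D$ has degree $r$, then the defect of $y$ is at most $(k+1)(r+6-g)^+$.
\end{lemma}
\begin{proof}
The saturations of $Y$ and $A_0$ in $\wt N$ lie in $Y(Z)$ and $A_0(Z)$. So the zero divisor $D'$ of $y$ as a section of $\wt N(-1)$ satisfies $D'\le D+Z$. Let $N_y$ be the quotient of $\wt N$ by the line subbundle spanned by $y$. Contraction with $y$ gives an exact sequence
\[ 0\longrightarrow\Sym^2N_y^*\longrightarrow\Sym^2\wt N^*\longrightarrow\wt N^*(-1)(-D')\longrightarrow0. \]
A positive twist of $N_y$ embeds in $\bigwedge^2\wt N$, so $N_y\le18e$ and $H^1(\Sym^2N_y^*(de-2))=0$. Thus every section of $\wt N^*(de-1)$ vanishing on $D+2Z$ has the form $h(y,-)$.

Let $A'$ be the saturation of $A_0$ in $\wt N$, and write $\wt N/A'=\bigoplus\cO(e+b_j)$, where $b_j\ge0$. If $k\le m-2$, then $A'=A_0$ and $\sum b_j=(d-1)e-(m-k-1)\ell$. If $k=m-1$, both branches are tangent to $A$, so $\deg A'=\deg A_0+2=m\mu$ and $\sum b_j=(d-2)e$. In both cases $\sum b_j\le(d-1)e-\ell$. Therefore
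\[ h^1\big((\wt N/A')^*(de-r-5)\big)=\sum_j\big(b_j-(d-1)e+r+4\big)^+\le(r+4-\ell)^+. \]
Put $\Delta=D+3Z$. Restricting first to $A'$ and then to $A_0$, we see that the sections $h(y,-)|_{A_0}$ contain a subspace of codimension at most $(r+4-\ell)^+$ in $H^0(A_0^*(de-1)(-\Delta))$.

Finally, since $\Hom(A_0,\wt Q)\ge g$, the space $V$ surjects onto the restriction of $A_0^*(de-1)$ to any divisor of degree at most $g$. Its image in the restriction to $\Delta$ thus has codimension at most $k(r+6-g)^+$. Add the two bounds and use $g\le\ell$.
\end{proof}

We have $0\le r\le\bar\alpha$. Since $Y\ge\mu-2$, the sections with $r$ zeros have codimension at least $(m-3)\min(r,\mu-2)$. By Lemma \ref{count}, it remains to check that
\[ (k+1)(r+6-g)^+\le(m-3)\min(r,\mu-2)\qquad\text{for }0\le r\le\bar\alpha. \]
The left side is convex in $r$ and the right side is concave. The inequality holds at both endpoints by \eqref{ineq}. This proves \eqref{goal} when $\iota<ku$.

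\section{Small $k$}

Assume now that $\iota\ge ku$. The hypothesis $d^2\ge2(n+1)$ is equivalent to $2\iota\le du$, and to $2m\le u(u+4)$. Hence
\begin{equation}\label{small}
k\ell\le\mu\le d\ell/2,\qquad k+1\le m/u\le u/2+2,\qquad \ell\le d^4.
\end{equation}
Now $\alpha\geq e$, and we obtain $A$ by placing $E$ on a scroll.

\subsection{The scroll}
By Lemma \ref{digits} with $b=2$, there is an $R$-regular embedding $E\subset\P^{\lambda-1}$ by a line bundle $L$ of degree $\ell$, where $\lambda$ and $R\geq3$ are $O(\log d)$. Use the Segre embedding to put
\[ S=E\times\P^k\subset P_0=\P^{\lambda(k+1)-1}=V(z_1,\dots,z_p)\subset\P^n. \]
Here $p=n+1-\lambda(k+1)$, so $p-2k-2\ge 9m/10$ by \eqref{small}. The K\"unneth formula shows that $\cI_S$ is $R$-regular.

Let $x:E\to\P^k$ be a map $E\to\P^1$ of degree $\mu/k$, followed by the rational normal curve. If $k=1$ and $2\mu=d\ell$, choose it so that $x^*\cO(2)\cong L^d$. Embed $E$ in $S$ as the graph of $x$. It has degree $\ell+\mu=e$ in $\P^n$. The bundle $A=x^*T_{\P^k}$ is transverse, and $\wt A\cong\cO(\alpha)^k$.

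Let $\pi:S\to E$ be the projection. For $q\geq j$, put $I_{j,q}=\pi_*\cI_{E/S}^j(q)$. This bundle is a quotient of a sum of copies of $L^q\otimes\Sym^j(x^*\Omega_{\P^k}(1))$, so
\begin{equation}\label{ideal}
\wt I_{j,q}\ge q\ell-j\mu/k.
\end{equation}
For $k=1$, it is a sum of $q-j+1$ copies of $L^q\otimes x^*\cO(-j)$. Taking $j=1$, we see that $\cI_E$ is $(\lfloor d/2\rfloor+2)$-regular. If $\mu/k\le d\ell/4$, it is $(\lfloor d/4\rfloor+2)$-regular.

The space $\cL$ contains $H^0(\cI_S(d))$. At each point of $S$, the differentials of these forms fill a space of dimension at least $n-k-2>\dim S$. With Bertini's theorem, this shows that a general $F\in\cL$ is smooth. By Lemma \ref{product}, $H^1(\cI_S\cI_E(d))=0$. So every section of $\cI_S\otimes\cO_E(d)=(N/A)^*(d)$ is some $\xi_F$. By Corollary \ref{xi}, a general $F\in\cL$ has $\wt B\cong\cO(\beta)^{m-k}$.

It remains to find one $F\in\cL$ for which
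\[ DF:W=H^0(\wt\cN(-1))\longrightarrow W'=H^0(\wt J(-1)) \]
is injective. Both bundles are $\ge0$, and both spaces have dimension $(k+1)(de-\mu)$.

Let $\cN_0$ be the normal bundle of $E$ in $\Gr(k,T_{P_0})$. Scaling the $z_i$ gives a splitting $\cN=\cN_0\oplus(\pi_*\cO_S(1))^{\oplus p}$. Accordingly,
\[ W=W_0\oplus H^0(\P^1\times\P^k,\cO(\ell-1,1))^{\oplus p},\qquad W_0=H^0(\wt\cN_0(-1)). \]

\subsection{Directions in the span of the scroll}

\begin{lemma}\label{inside}
For general $F\in\cL$, the map $DF$ is injective on $W_0$.
\end{lemma}
\begin{proof}
Since $(k+1)\ell\le e$, we have
\[ \dim W_0=\deg\cN_0=\lambda(k+1)^2\ell+(k+1)\mu\le(k+1)(\lambda+1)e<kde/3. \]
By Lemma \ref{count}, we may discard all $w\in W_0$ of rank at least $kde/3$.

Suppose first that $\mu/k\le d\ell/4$, which is automatic for $k\ge2$. The elements of the kernel with $y=0$ lie in $H^0(\Hom(\wt A,\wt B)(-1))=0$. Let $y\ne0$. The sheaf $\cI_E^2$ is generated in degree $q=2\lfloor d/4\rfloor+4$. So there are $F_1,\dots,F_k\in H^0(\cI_E^2(q))$ such that the $h_{F_i}(y,-)|_A$ are generically independent. Using the forms $\sum P_iF_i$, we see that $w$ has rank at least $k\,h^0(\cO_E(d-q))=k(d-q)e\ge kde/3$.

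Suppose now that $k=1$ and $\mu>d\ell/4$. If the image of $y$ in $\wt N/\wt A$ is nonzero, choose $F_1\in H^0(\cI_S(R))$ with $\xi_{F_1}(y)\ne0$. The multiples of $F_1$ show that $w$ has rank at least $(d-R)e\ge de/3$.

Otherwise $w$ lies in the preimage of $A\subset N$. This preimage is $A\oplus\Hom(A,Q)$, where the first summand moves the marked point along a fixed line. The bundle $Q(-1)$ is globally generated of degree $2\ell$, so $\wt Q\le\mu+3\ell<2\mu=\alpha$. Hence $w$ lies in the first summand. There $DF$ is given by the quadratic term of $F|_S$ along $E$. This term is nonzero for general $F$, because $L^d\otimes x^*\cO(-2)$ has a nonzero section by \eqref{small} and the choice of $x$.
\end{proof}

\subsection{The remaining directions}
The restriction of $DF$ to $W_0$ depends only on $F|_{P_0}$. Fix $F_0\in\cL$ as in Lemma \ref{inside}, not involving the $z_i$, and consider the forms $F=F_0+\sum z_iG_i$. For $w=(w_0,\sigma_1,\dots,\sigma_p)\in W$, we have
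\[ DF(w)=DF_0(w_0)+\Big(\text{the $1$-jet of }\sum\sigma_iG_i\text{ along }E\Big). \]
The restrictions $G_i|_S\in H^0(\cO_S(d-1))$ are arbitrary. If $\sigma=(\sigma_i)$ is zero, then $DF(w)=0$ forces $w=0$. We treat $\sigma\ne0$ by Lemma \ref{count}.

Regard $\sigma$ as a map $\cO_E^p\to\cM$, where $\cM=\nu_*\cO(\ell-1)^{\oplus(k+1)}$. We claim that, for $j<\ell$,
\begin{equation}\label{codim}
\operatorname{codim}\{\sigma:\coker\sigma\text{ has a quotient of length }j\}\ge j(p-2k-2)\ge 9jm/10.
\end{equation}
Indeed, a subsheaf of $\cM$ of colength $j$ is filtered by torsion-free sheaves of rank one with $\chi\ge\ell-j>0$. It therefore has no $H^1$, and it imposes $jp$ conditions on $\sigma$. Such a subsheaf is reached in $j$ steps of colength one, each depending on at most $2(k+1)$ parameters. This proves \eqref{codim}.

We say that we are \emph{near the threshold} if $2\mu/k>u\ell$. By \eqref{small}, this forces $k=1$. It also gives $u^2<2m$, and so $u\ell<2e$.

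\smallskip
\emph{Case 1: $\coker\sigma$ has finite length $j<\ell$.}
The kernel $K$ of $\cO_{\P^1}^p\to\cO(\ell-1)^{k+1}$ has no positive summand and has degree at least $-(k+1)\ell$. So $K\ge-(k+1)\ell$. The kernel of $\sigma$ on $E$ contains $\nu_*K(-2)$ with finite colength, hence $H^1(\ker\sigma\otimes L^{d-1})=0$. The image of $\sigma$ contains $\nu_*\cO(\ell-1)(-\Delta)^{\oplus(k+1)}$ for an effective divisor $\Delta$ on $\P^1$ of degree at most $2j$. It follows that the sums $\sum\sigma_iG_i$ include all sections of $\cO(d\ell-1,d)$ on $\P^1\times\P^k$ that vanish over $\Delta$. So the defect of $w$ is at most
\[ 2j(k+1)+h^1\big(\wt I_{2,d}(-1)(-\Delta)\big). \]
Away from the threshold, $\wt I_{2,d}\ge2\ell$ by \eqref{ideal}, and the second term vanishes. Near the threshold, $\wt I_{2,d}$ has rank $d-1$ and satisfies $\wt I_{2,d}\geq d\ell-2\mu\ge0$. The second term is then at most $2j(d-1)$, where $d<\sqrt{2m}+2$. In both situations the defect is at most $9jm/10$, as \eqref{codim} requires. This includes the case $j=0$.

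\smallskip
\emph{Case 2: all other $\sigma\neq0$.}
Here $\coker\sigma$ has a quotient of length $\ell-1$. Since $\ell m=ue$, these $\sigma$ have codimension at least $4ue/5$ by \eqref{codim}.

Choose $\sigma_i\ne0$. It does not vanish on the graph of $x\circ\nu$, because $H^0(\wt I_{1,1}(-1))=H^0(\cO(\ell-1-\mu/k))^k=0$. So multiplication by $\sigma_i$ is injective on $1$-jets along $E$. The $1$-jets of sections of $\cO_S(d-1)$ form a space of dimension at least
\[ (k+1)((d-1)e-\mu)-h^1(I_{2,d-1}). \]
Away from the threshold, $h^1(I_{2,d-1})=0$ by \eqref{ideal}. Near it, $I_{2,d-1}$ is a sum of $u$ line bundles of degree at least $-\ell$, so $h^1(I_{2,d-1})\le u\ell<2e$. The defect of $w$ is thus at most
\[ (k+3)e\le(u/2+4)e\le4ue/5. \]

\smallskip
By Lemma \ref{count}, $DF$ is injective for general $G_i$. This proves \eqref{goal} when $\iota\geq ku$, and completes the proof of Proposition \ref{periodic}. \qed

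\section{Hypersurfaces of lower degree}\label{lowdegree}

From now on, $e$ again denotes the degree of an arbitrary curve.

\subsection{The obstruction}
Put $\kappa_3=3/2$, and $\kappa_d=2d/(d+2)$ for $d\ge4$.

\begin{proposition}\label{bitangent}
Let $3\le d\le n$. There is a constant $C'$, depending only on $d$ and $n$, such that every versal curve of degree $e$ and type $a$ on a smooth degree $d$ hypersurface in $\P^n$ satisfies $a_1\le\kappa_de+C'$.
\end{proposition}
\begin{proof}
Lift the curve to a map $g:\P^1\to\Fl(X)$ of class $a$. A flag determines a pointed tangent line of $X$. This gives tautological bundles $U_1\subset U_2$ of ranks one and two, with $\deg g^*U_2^*=2e-a_1$ and $\deg g^*(U_2/U_1)=a_1-e$. Restrict the equation of $X$ to the tangent line and remove its double root. We obtain a section of $\Sym^{d-2}U_2^*\otimes(U_2/U_1)^{-2}$.

For $d\ge4$, its discriminant $\delta$ is a section of a line bundle whose degree on $g$ is
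\[ (d-3)\big((d-2)(2e-a_1)-4(a_1-e)\big)=(d-3)(d+2)(\kappa_de-a_1). \]
The section $\delta$ is nonzero, because a general tangent line to a smooth plane section of $X$ is transverse to it at the remaining points. For $d=3$, let $\delta$ be the second fundamental form. It is a nonzero section of $T_1^{-2}(3)$, which has degree $2(\kappa_3e-a_1)$ on $g$.

Let $j$ be the multiplicity of $\delta$ at a general point of the image of $g$. It is bounded in terms of $d$ and $n$. If $H$ is the line bundle of $\delta$, the leading term of $\delta$ is a nonzero section of $g^*(\Sym^j\Omega_{\Fl(X)}\otimes H)$. By Lemma \ref{flag}, $g^*\Omega_{\Fl(X)}\le1$. Hence $\deg g^*H\ge-j$.
\end{proof}

\begin{corollary}\label{failure}
Theorem \ref{main}(2) holds for all $n\ge6$.
\end{corollary}
\begin{proof}
The type $v_1$ has $a_1/e=2\iota/m$. For $d\ge4$, this exceeds $\kappa_d$ exactly when $d^2<2(n+1)$. For $d=3$, it exceeds $\kappa_3$ when $n\ge6$. So for large $t$, the type $a=tv_1+\iota\mathbf 1$ has $a_1/e>\kappa_d$ and $\rho_0(a)=\iota m>0$. Its large multiples have arbitrarily large $\rho$, and they violate Proposition \ref{bitangent}.
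\end{proof}

\subsection{Types near the balanced one}
Let $X$ be general, with $3\le d\le n$ and $n\ge4$. Let
\begin{equation}\label{atiyah}
0\longrightarrow\End_0T_X\longrightarrow\cA\longrightarrow T_X\longrightarrow0
\end{equation}
be the Atiyah sequence of the projective bundle $\P(T_X)$. Call $f$ \emph{perfectly balanced} if it is nonconstant and its type is a multiple of $\mathbf 1$.

\begin{lemma}\label{ample}
There is a perfectly balanced curve $f$ with $f^*\cA$ ample.
\end{lemma}
\begin{proof}
We first show that $\End_0T_X$ is stable. The bundle $T_X$ is stable \cite{PW}, and $X$ is simply connected. So the structure group of $T_X$ reduces to its holonomy group $H$, which is connected, reductive and irreducible, and irreducible $H$-modules give stable bundles \cite{BK}. By Hwang and Mok \cite{HM}, a uniruled projective manifold with such a reduction to a proper subgroup of $\mathrm{GL}_m$ is a Hermitian symmetric space. Since $X$ is not homogeneous, $H=\mathrm{GL}_m$, and $\End_0T_X$ is stable.

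By \cite[Theorem 1.1]{Mi2}, $X$ has balanced curves in every degree $e>m/\iota$. Those of degree $2m$ are perfectly balanced. For any perfectly balanced $f$, we have $f^*\cA\ge0$, so $H^0(f^*\cA^*)$ generates a trivial subbundle $\mathcal Q_f\subset f^*\cA^*$. Let $q$ be the least rank of $\mathcal Q_f$. We must show that $q=0$.

Suppose two curves attaining this minimum pass through a point $x$. Their union smooths to a perfectly balanced curve. By semicontinuity, the two fibers of $\mathcal Q$ in $\cA_x^*$ meet in dimension at least $q$, so they coincide. The evaluation map of the family of such curves is smooth, with open image $X^\circ$. Therefore the $\mathcal Q_f$ descend to a subbundle $\mathcal Q\subset\cA^*$ on $X^\circ$. Since $X^\circ$ contains complete curves and $\operatorname{Pic}X=\mathbb Z$, its complement has codimension at least two. Also $c_1(\mathcal Q)=0$.

The map $\mathcal Q\to(\End_0T_X)^*$ is injective on fibers, because both bundles are trivial on these curves and $H^0(f^*\Omega_X)=0$. If $q>0$, stability makes it an isomorphism. Then \eqref{atiyah} splits on $X^\circ$, hence on $X$, and $c_2(\End T_X)=0$ by \cite{At}. But $c_2(\End T_X)$ is $m(d^2-2d+2)+(d-2)^2$ times the square of the hyperplane class, a contradiction.
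\end{proof}

\begin{proof}[Proof of Theorem \ref{near}]
The bundle $T_{\Fl(X)}$ is a quotient of the pullback of $\cA$. So constant flags lift the curves of Lemma \ref{ample} to very free curves in $\Fl(X)$ with class a multiple of $\mathbf 1$. By (T3), such curves pass in every direction through every point of $\Fl(X)$ over a dense open subset $X^\circ\subset X$.

Since $m\nmid\iota$, either a free conic or a free twisted cubic has a type $\gamma$ that is not a multiple of $\mathbf 1$. We may assume that this curve meets $X^\circ$. For each permutation $\sigma$, reordering the summands of $T_X$ on the curve gives a lift of class $\sigma\gamma$. Attach very free curves as above to this lift, at enough general points and in general directions, so that its modified normal bundle is $\ge0$. By (T2), we obtain a free curve of class $\sigma\gamma+c_\sigma\mathbf 1$, for some $c_\sigma\geq0$.

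These classes, together with a free class proportional to $\mathbf 1$, span $\mathbb R^m$. Their sum is a positive multiple of $\mathbf 1$. So the cone $\mathcal C$ they generate has $\mathbf 1$ in its interior. Let $b$ be given by Lemma \ref{cone}. For $\epsilon$ small and $e$ large, every type of degree $e$ with $a_1-a_m\le\epsilon e$ lies in $b+\mathcal C$.
\end{proof}

\end{document}
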